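\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=black}
\numberwithin{equation}{section}
\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Proposition]{prop}
\declaretheorem[name=Lemma]{lemma}

\def\ba{\bm{a}}\def\bb{\bm{b}}\def\bc{\bm{c}}\def\be{\bm{e}}
\def\bg{\bm{g}}\def\bh{\bm{h}}\def\bu{\bm{u}}\def\bv{\bm{v}}
\def\bw{\bm{w}}\def\bx{\bm{x}}\def\by{\bm{y}}\def\bz{\bm{z}}
\def\bX{\bm{X}}\def\bY{\bm{Y}}\def\bZ{\bm{Z}}
\def\bxi{\bm{\xi}}\def\bze{\bm{\zeta}}\def\bo{\bm{\omega}}
\def\G{\Gamma}\def\W{{\wedge}^2}\def\spq{\sqrt{pq}}
\def\tN{\tilde N}\def\tn{\tilde n}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\large Baxter operators and dualities with tensor matter.\\[4pt]
Elliptic integral identities for the classical groups}
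\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the equality of superconformal indices for the dualities of Intriligator, Leigh and Strassler in which the gauge group is $SU(N)$ with a two-index tensor and a conjugate one (both antisymmetric, both symmetric, or one of each), or $SO(N)$ or $Sp(N)$ with one two-index tensor. The ranks and the degree of the superpotential are arbitrary. Spiridonov and Vartanov conjectured these seven families of elliptic hypergeometric transformations, and to our knowledge only one of them had been derived. The proof uses two families of Baxter operators related by reflection of the coupling constant. At the coupling fixed by the superpotential an operator of one family is a product of operators of the other.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Elliptic integrals and Rains identities}

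Fix $0<p,q<1$ and let $\G(x)$ be the elliptic gamma function, see Appendix \ref{AppA}. For a tuple $\ba$ we write $\#\ba$ for its length and put
\begin{equation}
\pr{\ba}=\prod_i a_i,\qquad \G(\ba)=\prod_i\G(a_i),\qquad
\ba\bb=(a_ib_j)_{i,j},\qquad \ba^\pm=(\ba,\ba^{-1}).
\end{equation}
The symmetric and antisymmetric squares of $\ba$ are
\begin{equation}
T_+\ba=(a_ia_j)_{i\le j},\qquad T_-\ba=\W\ba=(a_ia_j)_{i<j}.
\end{equation}
The maximal torus of a classical group $G$ with Weyl group $W_G$ carries the measure
\begin{equation}
d\mu_G=\frac{\kappa^{\operatorname{rk}G}}{|W_G|}\prod_{\text{roots }\alpha}\frac1{\G(\bx^\alpha)}
\prod_{i=1}^{\operatorname{rk}G}\frac{dx_i}{2\pi\imath x_i},\qquad \kappa=(p;p)_\infty(q;q)_\infty .
\end{equation}
We denote it by $d\mu_n$ for $Sp(2n)$ and by $d\nu_N$ for $SU(N)$. The same formula defines $d\nu_N(\bz)$ on each hypersurface $\pr{\bz}=B$.

We rely on two theorems of E.~Rains \cite[Theorems 3.1, 4.1]{R1}. If $\#\ba=2n+2m+4$ and $\pr{\ba}=(pq)^{m+1}$, then
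\begin{equation}\label{RC}
\int d\mu_n(\bx)\,\G(\ba\bx^\pm)=\G(\W\ba)\int d\mu_m(\bx)\,\G(\spq\,\ba^{-1}\bx^\pm).
\end{equation}
If $N,M\ge1$, $\#\ba=\#\bb=N+M$, $\pr{\ba}\pr{\bb}=(pq)^M$ and $D=B\pr{\ba}(pq)^{-M/2}$, then
\begin{equation}\label{RA}
\int\limits_{\pr{\bz}=B}\!\! d\nu_N\,\G(\ba\bz)\,\G(\bb\bz^{-1})
=\G(\ba\bb)\!\!\int\limits_{\pr{\bz}=D}\!\! d\nu_M\,\G(\spq\,\ba^{-1}\bz)\,\G(\spq\,\bb^{-1}\bz^{-1}).
\end{equation}
The integrals are over unit tori when $\spq<|a_i|,|b_i|<1$ and $|B|=|D|=1$.

In general an integral of this kind means its analytic continuation in the moduli of the parameters, the phases being fixed. Appendix \ref{AppB} represents this continuation by an explicit cycle, and an integral that has such a cycle is called \emph{regular}. After a balancing condition is solved for one parameter, the remaining complex parameters are free. We call them \emph{generic} if no non-constant monomial in them is real. An identity proved for generic parameters extends by continuity to all points where its integrals are regular and its prefactors are finite.

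\subsection{Dualities with tensor matter}

F.~Dolan and H.~Osborn \cite{DO} recognized \eqref{RC} and \eqref{RA} as equalities of superconformal indices of Seiberg dual gauge theories. D.~Kutasov and A.~Schwimmer \cite{KS} had extended Seiberg duality to $SU(N)$ with an adjoint field and a superpotential of arbitrary degree. K.~Intriligator, R.~Leigh and M.~Strassler \cite{I,LS,ILS} found seven analogous families with one classical gauge group and other two-index tensors. The corresponding integral identities were conjectured by V.~Spiridonov and G.~Vartanov \cite{SV1,SV2}.

For $Sp(N)$ with an antisymmetric tensor the identity was derived from \eqref{RC} by S.~Benvenuti, R.~Comi, S.~Pasquetti and M.~Sacchi \cite{BCPS}. Related derivations exist in three dimensions \cite{BCPS,HK} and for theories with two gauge factors \cite{FK}. The adjoint $SU(N)$ identity at finite rank is studied in \cite{HRW}; it is neither treated nor used here. For the other six families we know of no earlier proof at general rank and degree. We prove all seven.

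Let $k\ge1$ be an integer and put
\beg{}in{equation}\label{tk}
t=(pq)^{1/(k+1)},\qquad s=t^{1/2},\qquad r=t^{1/4}.
\end{equation}
For $\epsilon=1$ let $G_N=SO(N)$, $N\ge1$. For $\epsilon=-1$ let $G_N=Sp(N)$ with even $N\ge0$. Denote by $\bX$ the $N$ eigenvalues of an element of the maximal torus, so that $\bX=\bx^\pm$ or $\bX=(\bx^\pm,1)$. For a sign $\delta$ the index of the theory with the tensor $T_\delta$ and $F=\#\ba$ vectors is
\begin{equation}
\mathcal I_N(\ba)=\int d\mu_{G_N}\,\G(tT_\delta\bX)\,\G(\ba\bX).
\end{equation}

\begin{restatable}{thm}{Realthm}\label{thmReal}
Assume that $k$ is odd if $\epsilon\ne\delta$. Let $F\ge3$, with $F$ even if $\epsilon=-1$, and let
\[
N+\tN=kF+2(k+1)\epsilon+2(k-1)\delta,\qquad \pr{\ba}=s^{F+\tN-N}.
\]
Then for generic parameters
\[
\mathcal I_N(\ba)=\prod_{j=0}^{k-1}\G\bigl(t^jT_{\epsilon(\epsilon\delta)^j}\,\ba\bigr)\;\mathcal I_{\tN}(t/\ba).
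\]
\end{restatable}

For two signs $\delta,\delta'$ and $N\ge1$ introduce the unitary index
\begin{equation}
\mathcal J_N(\ba,\bb;B)=\int_{\pr{\bz}=B}d\nu_N(\bz)\,\G(sT_\delta\bz)\,\G(sT_{\delta'}\bz^{-1})\,\G(\ba\bz)\,\G(\bb\bz^{-1}).
\end{equation}
Rescaling $\bz$ turns it into an integral over $SU(N)$ in which the two tensors have arbitrary fugacities with product $t$. In the unitary case we use the notation
\begin{equation}
F=\#\ba,\qquad F'=\#\bb,\qquad f=\tfrac12(F+F').
\end{equation}

\begin{restatable}{thm}{Unitthm}\label{thmUnit}
Assume that $k$ is odd if $\delta\ne\delta'$. Let $F+4\delta=F'+4\delta'$, $f\ge2$ and
\[
N+\tN=(2k+1)f+2k(\delta+\delta'),\qquad \pr{\ba}\pr{\bb}=s^{f+\tN-N},\qquad \tilde B=r^{N-\tN-F}\pr{\ba}B.
\]
Then for generic parameters
\[
\mathcal J_N(\ba,\bb;B)=\prod_{j=0}^{k}\G(t^j\ba\bb)
\prod_{j=0}^{k-1}\G\bigl(st^jT_{\delta'(\delta\delta')^j}\,\ba\bigr)\,\G\bigl(st^jT_{\delta(\delta\delta')^j}\,\bb\bigr)\;
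\mathcal J_{\tN}(s/\ba,s/\bb;\tilde B).
\]
\end{restatable}

The superpotentials are $\operatorname{tr}X^{k+1}$ in Theorem \ref{thmReal} and $\operatorname{tr}(X\tilde X)^{k+1}$ in Theorem \ref{thmUnit}. The case $\delta\ne\delta'$ is the chiral duality of \cite{ILS}. Both theorems are proved in Section \ref{secSpec}.

We exclude $F\le2$ in Theorem \ref{thmReal} and $f\le1$ in Theorem \ref{thmUnit}, since there the balancing condition itself can pinch the contours. If in an excluded case both integrals can be taken over unit tori, then $N=\tN$ and the identity is a tautology. Whenever unit tori can be used, the identities extend analytically to complex $p,q$.

\subsection{Reflection $t\to t^*$ and local relations}

Our method comes from the work of N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin \cite{BDKK} on the hyperbolic Ruijsenaars system. They read a degeneration of \eqref{RA} as a commutation relation between two Baxter operators with reflected coupling constants. Moving a reflected operator through a product of raising operators, they obtained a symmetry of the wave function.

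In the elliptic setting the reflection is $t\to t^*=pq/t$. For any $t\in(pq,1)$ put $s=\sqrt t$, $s^*=\sqrt{t^*}$ and
\begin{equation}
K(\bx,\by)=\G(s\bx^\pm\by^\pm),\qquad K^*(\bx,\by)=\G(s^*\bx^\pm\by^\pm),\qquad \eta(\bx)=\G(t\W\bx^\pm).
\end{equation}
The reflection interchanges $K$ with $K^*$ and $\eta$ with $\eta^{-1}$. For a pair $\bu$ of parameters define the Baxter kernels
\begin{equation}
Q(\bx,\by;\bu)=K(\bx,\by)\frac{\G(\bu\bx^\pm)}{\G(s\bu\by^\pm)},\qquad
Q^*(\bx,\by;\bu)=K^*(\bx,\by)\frac{\G(\bu\bx^\pm)}{\G(s^*\bu\by^\pm)}.
\end{equation}
We write $Q_l(\bu)$ for the first kernel when $\#\bx-\#\by=l$, and compose kernels by the rule
\begin{equation}
(A\circ A')(\bx,\bz)=\int d\mu_{\#\by}(\by)\,\eta^{-1}(\by)\,A(\bx,\by)\,A'(\by,\bz).
\end{equation}

Condition \eqref{tk} says that $t^*=t^k$. It is assumed below unless we state otherwise. Under this condition the reflected kernel factorizes. Given $d\in\mathbb Z$ and parameters $\alpha,\beta$, define integers $l_j,i_j$ and pairs $\bu_j$ for $j=1,\dots,k$ by
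\begin{equation}\label{lu}
d+k-j=kl_j+i_j,\qquad 0\le i_j<k,\qquad \bu_j=\bigl(t^{i_j}s^{1-j}\alpha,\;s^{j-1}\beta\bigr).
\end{equation}
Put also
\begin{equation}
C_d=\prod_{j=1}^e\G(t^j)^{-1},\qquad e\equiv d\pmod k,\quad 1\le e\le k.
\end{equation}
The reflection formula \eqref{refl} gives $C_0=1$ and $C_{-d}=C_d$.

\begin{restatable}{thm}{Fusthm}\label{thmFus}
For tuples $\bx,\bz$ of any lengths, $d=\#\bx-\#\bz$ and generic $\alpha,\beta,\bx,\bz$
\[
\bigl(Q_{l_1}(\bu_1)\circ\cdots\circ Q_{l_k}(\bu_k)\bigr)(\bx,\bz)=C_d\,\eta(\bx)\,\eta(\bz)\,Q^*(\bx,\bz;\alpha,\beta).
\]
\end{restatable}

The proof is given in Section \ref{secFus}. For empty $\bz$ this is a form of the confining duality of \cite{BCPS}, obtained there by mirror symmetry. For $d=0$ it is formally an iterate of the braid relation for the interpolation kernel of Rains \cite{R2}.

Moving a second reflected kernel through this product gives a transformation of the integral
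\begin{equation}\label{In}
I_n(\ba;\by)=\int d\mu_n(\bx)\,\eta(\bx)\,K^*(\bx,\by)\,\G(\ba\bx^\pm).
\end{equation}

\begin{restatable}{thm}{Cthm}\label{thmC}
Let $\#\ba=2f\ge4$, $\#\by=m$, $n,\tn\ge0$, $n+\tn=k(f-2)+m$ and $\pr{\ba}=t^{f+\tn-n}$. Then for generic parameters
\[
I_n(\ba;\by)=\G(s^*\ba\by^\pm)\prod_{j=0}^{k-1}\G(t^j\W\ba)\;I_{\tn}(t/\ba;\by).
\]
\end{restatable}

The case $m=0$ is the identity of \cite{BCPS}, and the proof in Section \ref{secC} follows the successive dualization used in \cite{BCPS,HK}. The additional variables $\by$ are what gives access to the other six families.

\subsection{Unitary integrals}

Denote by $J_N$ the integral $\mathcal J_N$ with $\delta=\delta'=-1$, and put $\sigma=\sqrt{pq/s}$.

\begin{restatable}{thm}{Athm}\label{thmA}
Let $\#\by=m$, $\#\by'=m'$, $F+2m=F'+2m'$, $f\ge2$, $N,\tN\ge1$ and
\[
N+\tN=2k(f-2)+f+m+m',\qquad \pr{\ba}\pr{\bb}=s^{f+\tN-N},\qquad \tilde B=r^{N-\tN-F}\pr{\ba}B.
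\]
Put $\bg=\sigma\by^\pm$ and $\bg'=\sigma{\by'}^\pm$. Then for generic parameters
\begin{multline*}
J_N\bigl((\ba,\bg),(\bb,\bg');B\bigr)=\G(\bb\bg)\,\G(\ba\bg')\prod_{j=0}^k\G(t^j\ba\bb)\prod_{j=0}^{k-1}\G(st^j\W\ba)\,\G(st^j\W\bb)\\
\times J_{\tN}\bigl((s/\ba,\bg),(s/\bb,\bg');\tilde B\bigr).
\end{multline*}
\end{restatable}

The proof occupies Section \ref{secA}. It begins with the representation of an antisymmetric tensor by a symplectic integral, an idea of M.~Berkooz \cite{Be}. The statements depend on each other as follows:
\[
\begin{array}{ccccc}
\text{Theorem \ref{thmFus}}&\longrightarrow&\text{Theorem \ref{thmC}}&\longrightarrow&\text{Theorem \ref{thmA}}\\[2pt]
&&\downarrow&&\downarrow\\[2pt]
&&\text{Theorem \ref{thmReal}}&&\text{Theorem \ref{thmUnit}}
\end{array}
\]

\section{Local relations}

We apply identities inside multiple integrals that cannot be taken over unit tori. By Appendix \ref{AppB} this is allowed once the integrals are regular, so we first describe the test used in this section.

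Call a tuple of integration variables a \emph{node}. Call $a$ a \emph{leg} at this node if the integrand has factors $\G(ax_i^{\pm1})$. Call $\tau\in(0,1)$ a \emph{link} between two nodes if it has factors $\G(\tau x_i^{\pm1}y_j^{\pm1})$. Suppose that the nodes have integer heights with the following property.
\begin{itemize}
\item[(H)] A link between heights $h,h'$ is at most $s^{|h-h'|}$. Each leg at height $h$ is either $cs^{-h}\gamma$ or $cts^h/\gamma$, with $0<c\le1$ and $\gamma$ one of the generic parameters, or $cx^{\pm1}$, with $0<c<1$ and $x$ a generic external variable.
\end{itemize}
If two legs have a real product, then this product times the links along any path between them is less than $1$. Hence the integral is regular by Lemma \ref{lemCycle}. Property (H) is preserved when a leg, multiplied by a link, is added at the other end of that link.

\subsection{$QQ$ exchange relation and factorization}\label{secFus}
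\Fusthm*

We need the following relation. Let $l'-l\in\{0,1\}$ and $t\pr{\bv}(t^*)^{l'}=\pr{\bu}(t^*)^{l}$. Then
\begin{equation}\label{QQ}
Q_l(\bu)\circ Q_{l'}(\bv)=\G(\W\bb)^{l'-l}\;Q_{l'}(s\bv)\circ Q_l(\bu/s),\qquad \bb=\Bigl(\frac{pq}{s\bu},\,\bv\Bigr).
\end{equation}
Indeed, $\pr{\bb}=(t^*)^{2+l-l'}$, and \eqref{QQ} is van de Bult's identity \eqref{vdB} with $t$ replaced by $t^*$ and with the two external tuples joined into $\by$.

\begin{proof}[Proof of Theorem \ref{thmFus}]
Denote the integration variables by $\by_1,\dots,\by_{k-1}$. The numbers $l_j$ take at most two adjacent values. So in any order they give lengths $\#\by_j$ between $\#\bx$ and $\#\bz$. Give $\by_j$ the height $j$. Any product whose $j$-th factor has parameters $s^{1-j}(t^i\alpha,t^{i'}\beta)$, $0\le i,i'<k$, satisfies (H), and \eqref{QQ} preserves this form.

The statement has two elementary properties.

(i) \emph{It is symmetric in $\bx$ and $\bz$.} We have $Q(\bx,\by;\bu)=Q(\by,\bx;pq/(s\bu))$, and similarly for $Q^*$. The product read from right to left is again of the form \eqref{lu}, with $d,\alpha,\beta$ replaced by $-d$, $s^{k+2}/\alpha$, $s^{k+2}/\beta$.

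(ii) \emph{It does not depend on $\beta$.} At each inner node the factors with $\beta$ cancel. So both sides depend on $\beta$ only through $\G(\beta\bx^\pm)/\G(s^k\beta\bz^\pm)$.

For empty $\bx$ and $\bz$ both sides equal $1$. By (i) it suffices to deduce the statement for $\bx=(\bx',x)$ from that for $\bx'$. By (ii) we may divide both sides by $\G(\beta\bx^\pm)$ and then set $\beta=x$.

Write $d=kg+e$ with $1\le e\le k$. Then $l_j=g+1$ and $i_j=e-j$ for $j\le e$, while $l_j=g$ for $j>e$. The reflection formula gives
\begin{equation}\label{absorb}
\frac{Q(\bx,\by_1;\bu_1)}{\G(\beta\bx^\pm)}\bigg|_{x=\beta}
=\frac{\G(t^{e-1}\alpha\beta^\pm)}{\G(t^k\beta{\bx'}^\pm)}\;Q(\bx',\by_1;\bu),\qquad \bu=(t^{e-1}\alpha,\,t^k\beta).
\end{equation}
The new product has the form described above, with $t\beta$ in place of $\beta$. Move $Q_g(\bu)$ to its right end by \eqref{QQ}. At the $j$-th exchange both sides of the condition for \eqref{QQ} equal $t^{d+k-j}\alpha\beta$. We arrive at
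\begin{equation}\label{newchain}
Q_{l_2}(s\bu_2)\circ\cdots\circ Q_{l_k}(s\bu_k)\circ Q_g(s^{1-k}\bu),
\end{equation}
which is the product \eqref{lu} for $d-1$, $\alpha$, $t\beta$.

Only the exchanges with $j<e$ have a nontrivial coefficient. For them
\[
\bb=\bigl(pq\,s^jt^{-e}/\alpha,\;s^j/\beta,\;t^{e-j-1}s^{-j}\alpha,\;s^j\beta\bigr),\qquad
\G(\W\bb)=\frac{\G(t^j)}{\G(t^{j+1})}\,\frac{\G(t^{e-j-1}\alpha\beta^\pm)}{\G(t^{e-j}\alpha\beta^\pm)}.
\]
These coefficients telescope. By \eqref{absorb} and the induction hypothesis for \eqref{newchain}, the left-hand side becomes
\begin{equation}\label{step}
\frac{C_{d-1}}{\G(t^e)}\,\G(t)\,\G(\alpha\beta^\pm)\,\eta(\bx')\,\eta(\bz)\,K^*(\bx',\bz)\,
\frac{\G(\alpha{\bx'}^\pm)\,\G(t\beta{\bx'}^\pm)}{\G(t^k\beta{\bx'}^\pm)\,\G(s^*\alpha\bz^\pm)\,\G(s^*t\beta\bz^\pm)}.
\end{equation}
On the right-hand side $C_d=C_{d-1}/\G(t^e)$, and at $x=\beta$
\[
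\eta(\bx)=\G(t)\,\eta(\bx')\frac{\G(t\beta{\bx'}^\pm)}{\G(t^k\beta{\bx'}^\pm)},\qquad
\frac{K^*(\bx,\bz)}{\G(s^*\beta\bz^\pm)}=\frac{K^*(\bx',\bz)}{\G(s^*t\beta\bz^\pm)}.
\]
So the right-hand side also equals \eqref{step}.
\end{proof}

\subsection{$Q^*Q$ exchange relation}\label{secC}
\Cthm*

Let $\#\bc=2f-2$. Identity \eqref{RC} with the parameters $(s^*\bxi^\pm,s\by^\pm,\bc,\bu)$ reads
\begin{multline}\label{QsQ}
\int d\mu_n(\bx)\,K^*(\bxi,\bx)\,\G(\bc\bx^\pm)\,Q(\bx,\by;\bu)
=\G\bigl(\W(\bc,\bu)\bigr)\,\frac{\eta(\by)}{\eta(\bxi)}\,\G(s^*\bc\bxi^\pm)\,\G(s\bc\by^\pm)\\
\times\int d\mu_{n'}(\bx)\,Q(\bx,\bxi;\spq/\bu)\,\G(\spq\,\bc^{-1}\bx^\pm)\,K^*(\bx,\by),
\end{multline}
where
\begin{equation}\label{QsQbal}
n+n'=\#\bxi+\#\by+f-2,\qquad (t^*)^{\#\bxi}\,t^{\#\by}\pr{\bc}\pr{\bu}=(pq)^{n'+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\ba=(\alpha,\beta,\bc)$ and $d=n-m$. By Theorem \ref{thmFus}
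\begin{equation}\label{start}
I_n(\ba;\by)=\frac{\G(s^*\alpha\by^\pm)\,\G(s^*\beta\by^\pm)}{C_d\,\eta(\by)}
\int d\mu_n(\bx)\,\G(\bc\bx^\pm)\,\bigl(Q_{l_1}(\bu_1)\circ\cdots\circ Q_{l_k}(\bu_k)\bigr)(\bx,\by).
\end{equation}
Denote the tuples in this chain by $\by_0=\bx,\by_1,\dots,\by_k=\by$ and their lengths by $n_j$. Let $\bxi_0$ be empty, so that $K^*(\bxi_0,\by_0)=1$. For $j=1,\dots,k$ in turn we apply \eqref{QsQ} to the integral over $\by_{j-1}$, with
\[
(\bxi,\by,\bc,\bu)\;\to\;(\bxi_{j-1},\by_j,\bc_j,\bu_j),\qquad \bc_j=s^{j-1}\bc,
\]
and call the new integration variable $\bxi_j$. Its length is
\[
m_j=m_{j-1}+f-2-l_j=j(f-2)+n_j-n.
\]
The increments take at most two adjacent values and $m_k=\tn\ge0$, so all $m_j\ge0$. Since $\pr{\bu_j}=t^{i_j}\alpha\beta$ and $\tn+d=k(f-2)$, the left-hand side of the balancing condition in \eqref{QsQbal} is $t$ to the power
\[
km_{j-1}+n_j+(j-1)(f-1)+i_j+f+\tn-n=(k+1)(m_j+1),
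\]
as required. Give $\by_j$ the height $j$ and $\bxi_j$ the height $j-k$. Then all the integrals satisfy (H), with $\gamma$ running over $\ba$.

The $j$-th step produces the factor $\eta(\by_j)$, which cancels $\eta^{-1}(\by_j)$. It also produces $\G(\bc_{j+1}\by_j^\pm)$, which is used at the next step, and $\G(s^*\bc_j\bxi_{j-1}^\pm)$, which cancels $\G(\spq\,\bc_{j-1}^{-1}\bxi_{j-1}^\pm)$. The numbers $i_j$ form a permutation of $0,\dots,k-1$, so the constants multiply to
\[
\prod_{j=1}^k\G\bigl(\W(\bc_j,\bu_j)\bigr)=\prod_{j=0}^{k-1}\G(t^j\W\ba).
\]
After $k$ steps \eqref{start} becomes
\begin{multline*}
\frac{\G(s^*\ba\by^\pm)}{C_d}\prod_{j=0}^{k-1}\G(t^j\W\ba)\int d\mu_{\tn}(\bxi_k)\,K^*(\bxi_k,\by)\,\G(t\bc^{-1}\bxi_k^\pm)\\
\times\bigl(Q_{f-2-l_k}(\spq/\bu_k)\circ\cdots\circ Q_{f-2-l_1}(\spq/\bu_1)\bigr)(\bxi_k,\bxi_0).
\end{multline*}
The last product is of the form \eqref{lu} for $\tn$, $t/\alpha$, $t/\beta$; its $(k+1-j)$-th remainder is $k-1-i_j$. By Theorem \ref{thmFus} it equals $C_{\tn}\,\eta(\bxi_k)\,\G(t\alpha^{-1}\bxi_k^\pm)\,\G(t\beta^{-1}\bxi_k^\pm)$. Finally, $C_{\tn}=C_{-d}=C_d$.
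\end{proof}

\section{Unitary integrals}\label{secA}
\Athm*

\subsection{Reduction to a symplectic integral}

In this subsection $t\in(pq,1)$ is arbitrary, and $s,r,\sigma$ are expressed through it as before. Let $F=F'\ge3$ and
\begin{equation}\label{balA}
t^{N-2}\pr{\ba}\pr{\bb}=(pq)^{F-2}.
\end{equation}
Split $\ba=(\ba_1,\ba_2)$ and $\bb=(\bb_1,\bb_2)$ with $\#\ba_1=\#\bb_1=j$, where $0<j<F$ and $N+j$ is odd. Put $n=(N+j-3)/2\ge0$ and
\begin{gather}\label{uvD}
u=\frac{pq\,r^{j+1-N}}{B\pr{\ba_1}},\qquad v=\frac{pq\,r^{j+1-N}B}{\pr{\bb_1}},\qquad
D=\frac{s^{N-2}\pr{\ba_2}\pr{\bb_1}}{(pq)^{(F-2)/2}},\\
\be=(\bb_1/r,\;r\ba_2),\qquad \bh=(\ba_1/r,\;r^3\ba_2,\;r\bb).
\end{gather}

\begin{prop}\label{propRed}
For generic parameters
\begin{equation}\label{red}
J_N(\ba,\bb;B)=A\,A'\int_{\pr{\bze}=D}d\nu_{F-2}(\bze)\int d\mu_{F-3}(\bw)\,R(\bze,\bw)\,\G(\spq\,\be^{-1}\bw^\pm)\,I_n(\bh;\bw),
\end{equation}
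where
\begin{gather*}
A=\frac{\G(\ba_2\bb)\,\G(s\W\ba_2)}{\G(s^{-1}\W\ba_1)},\qquad
A'=\frac{\G\bigl((pq)^2/(uv)\bigr)}{\G(u/\ba_2)\,\G(u\ba_1/s)\,\G(v/\bb_2)\,\G(v\bb_1/s)},\\
R=\G(\sigma^2\W\bze^{-1})\,\G(r\bze\bw^\pm)\,\G\Bigl(\frac{v\bze}{\spq}\Bigr)\,
\G\Bigl(\Bigl(\frac u{\spq},\frac{\spq\,\bb_1}s,\frac{\spq}{\bb_2}\Bigr)\bze^{-1}\Bigr).
\end{gather*}
\end{prop}

\begin{proof}
We transform the integral in three steps and then check regularity.

\emph{Step 1.} By \eqref{RC} with $m=0$
\[
\int d\mu_n(\bx)\,\G\bigl((r\bz,\ba_1/r,u/r)\,\bx^\pm\bigr)=\G(s\W\bz)\,\G\bigl((\ba_1,u)\bz\bigr)\,\G\bigl(s^{-1}\W(\ba_1,u)\bigr).
\]
Use this formula, and the same one with $\bx',\bz^{-1},\bb_1,v$, to remove both tensors from $J_N$. The factors that depend on $\bz$ are now
\[
\G\bigl((r\bx^\pm,\ba_2,pq/v)\,\bz\bigr)\;\G\bigl((r{\bx'}^\pm,\bb_2,pq/u)\,\bz^{-1}\bigr).
\]

\emph{Step 2.} By \eqref{balA} we may apply \eqref{RA} with $M=F-2$. The new variable $\bze$ has $\pr{\bze}=D$. We get the constant $\G\bigl((\ba_2,pq/v)(\bb_2,pq/u)\bigr)$, the legs $u/r$ and $v/r$ cancel, and the integrand becomes
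\[
\G\bigl((\sigma\bze,\ba_1/r,r\bb_2)\,\bx^\pm\bigr)\;\G\bigl((s\bx^\pm,\sigma\bze^{-1},\be)\,{\bx'}^\pm\bigr)\;
\G\Bigl(\Bigl(\frac{\spq}{\ba_2},\frac v{\spq}\Bigr)\bze\Bigr)\,\G\Bigl(\Bigl(\frac{\spq}{\bb_2},\frac u{\spq}\Bigr)\bze^{-1}\Bigr).
\]

\emph{Step 3.} The integral over $\bx'$ has $2n+2F-2$ parameters with product $(pq)^{F-2}$. By \eqref{RC} it equals
\begin{multline*}
\G(\W\be)\,\eta(\bx)\,\G(s\be\bx^\pm)\,\G(s\sigma\bze^{-1}\bx^\pm)\,\G(\sigma^2\W\bze^{-1})\,\G(\sigma\be\bze^{-1})\\
\times\int d\mu_{F-3}(\bw)\,K^*(\bx,\bw)\,\G(r\bze\bw^\pm)\,\G(\spq\,\be^{-1}\bw^\pm).
\end{multline*}
The two factors joining $\bx$ to $\bze$ cancel, and so do the two factors joining $\ba_2$ to $\bze$. The constants multiply to $AA'$. This gives \eqref{red}.

\emph{Regularity.} The integral $J_N$ is regular by Lemma \ref{lemCycle}. Consider the integrals obtained in Steps 2 and 3, before cancellations. Each of their legs is $c\gamma$ or $c'/\gamma$ with positive $c,c'$. Since $\spq<r^2$, we have
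\begin{equation}\label{legs}
\begin{array}{lll}
c\le r^{-1},&c'\le r^3&\text{for $\gamma$ in $\ba_1$ or $\bb_1$},\\
c\le r,&c'\le r&\text{for $\gamma$ in $\ba_2$ or $\bb_2$},\\
c\le(pq)^{-1/2},\quad&c'\le rpq\quad&\text{for }\gamma=u,v.
\end{array}
\end{equation}
Thus $cc'<1$. All other products of two legs are non-real, so condition (a) of Lemma \ref{lemCycle} holds. Next multiply $\ba_2,\bb_1$ by $\lambda$, multiply $\ba_1,\bb_2$ by $\lambda^{-1}$, and multiply $B$ by $\lambda^j$. This preserves \eqref{balA}, $u$ and $v$. Each leg has degree $0$ or $\pm1$ in $\lambda$, while $D$ has degree $F>F-2$. This proves condition (b).

The integral obtained in Step 1 is regular when $t$ is close to $1$, $|B|=1$, the entries of $\ba_1,\bb_1$ have modulus $s$, and the entries of $\ba_2,\bb_2$ have equal moduli. Indeed, all its legs then have modulus less than $1$. So \eqref{red} holds for an open set of moduli, with any generic phases. Both sides of \eqref{red} are regular for all moduli and all $t\in(pq,1)$, and the identity continues there by Lemma \ref{lemCont}.
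\end{proof}

\subsection{The case $m=m'=0$}

Return to $t^*=t^k$. Now $F=F'=f$, and the balancing condition of Theorem \ref{thmA} is \eqref{balA}. If $F=2$, then $N=\tN=1$, the two integrands coincide, and the prefactor is $1$ by \eqref{refl}.

Let $F\ge3$ and choose $j\in\{1,2\}$ with $N+j$ odd. Apply Proposition \ref{propRed} to $J_N(\ba,\bb;B)$. Apply it also to $J_{\tN}(s/\ba,s/\bb;\tilde B)$ with the splitting
\[
\tilde\ba_1=s/\ba_2,\qquad \tilde\ba_2=s/\ba_1,\qquad \tilde\bb_1=s/\bb_2,\qquad \tilde\bb_2=s/\bb_1 .
\]
This is allowed because $\tN+F-j$ is odd. Substitution shows that $u$, $v$, $D$, $A'$ and $R$ are the same for the two integrals, and that
\[
\tilde\bh=t/\bh,\qquad s^*\bh=\spq\,(\be,\tilde\be^{-1}),\qquad n+\tn=k(F-2)+F-3,\qquad \pr{\bh}=t^{F+\tn-n},
\]
up to the order of entries. Therefore Theorem \ref{thmC} gives
\[
\G(\spq\,\be^{-1}\bw^\pm)\,I_n(\bh;\bw)=\prod_{i=0}^{k-1}\G(t^i\W\bh)\;\G(\spq\,\tilde\be^{-1}\bw^\pm)\,I_{\tn}(\tilde\bh;\bw).
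\]
The legs on both sides obey \eqref{legs}, so by Lemma \ref{lemCycle} we may use this identity inside \eqref{red}. It remains to compute the constant. We have
\begin{gather*}
\W\bh=\bigl(s^{-1}\W\ba_1,\;s\ba_1\ba_2,\;s^3\W\ba_2,\;s\W\bb,\;\ba_1\bb,\;t\ba_2\bb\bigr),\\
\frac1{\tilde A}=\frac{\G(t^k\ba_1\bb)\,\G(st^{k-1}\W\ba_1)}{\G(st^k\W\ba_2)},
\end{gather*}
and hence
\[
\frac A{\tilde A}\prod_{i=0}^{k-1}\G(t^i\W\bh)=\prod_{i=0}^k\G(t^i\ba\bb)\prod_{i=0}^{k-1}\G(st^i\W\ba)\,\G(st^i\W\bb).
\]
This proves Theorem \ref{thmA} for $m=m'=0$.

\subsection{Residues and the general case}

We use induction on $m+m'$ and a residue calculation of the type given in \cite{DS}. The statement is symmetric under $(\ba,\by,B)\leftrightarrow(\bb,\by',B^{-1})$, so it suffices to add one entry $w$ to $\by$. Let $\ba,\bb,N,\tN,B$ satisfy the hypotheses for the tuples $(\by,w)$ and $\by'$. Both sides are analytic in $w$, and in $p$ at fixed $pq$. So we may assume that $|w|=1$, that $p/q$ is close to $1$, and that $\log p/\log q$ is irrational.

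Apply the induction hypothesis to the tuples $(\ba,a,a'),\bb,\by,\by'$. The dual integral has $\tN+2k$ variables. Let $(a,a')\to(\sigma w,\sigma/w)$ through generic values, adjusting one of the other parameters to keep the balancing condition. The left-hand side tends to the required integral. On the right the prefactor contains $\G(saa')\to\G(pq)=0$, and the integral has the legs
\[
\alpha=s/a\to\rho/w,\qquad \alpha'=s/a'\to\rho w,\qquad \rho=s^{1/2-k}.
\]
Note that $\rho>1$, while $\rho p<1$ and $\rho q<1$. We have to find the singular part of this integral.

\medskip\noindent\emph{Residue expansion.}
Call a cycle \emph{flat} if it is admissible for the factors not involving $\alpha,\alpha'$, and $|z_i|=1$ on it whenever $\arg z_i$ is close to $\pm\arg w$. Flat cycles exist by Lemma \ref{lemCycle}, applied with the legs $\frac12w^{\pm1}$ in place of $\alpha,\alpha'$. This holds for any number of variables and for every value of $\pr{\bz}$ met below, because $B$ is generic. Any two flat cycles are homotopic through flat cycles. For $|\alpha|,|\alpha'|<1$ they are admissible.

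Increase $|\alpha|$. At $|\alpha|=1$ the poles $z_i=1/\alpha$ cross the flat cycle. The measure is divisible by $\prod_{i<j}(z_i-z_j)$, so by partial fractions the integrand is a sum of terms each having only one of these poles. By the Sokhotski--Plemelj formula, the continuation is the flat integral plus the residues. The constant $\kappa$ in the measure is such that the residues add up to the flat integral with one variable frozen at $1/\alpha$ and the polar factor $\G(1)$ omitted, see \eqref{res}.

Suppose that $l\ge0$ variables are frozen at $\alpha^{-1},s\alpha,(s^2\alpha)^{-1},s^3\alpha,\dots$. Then each remaining variable $z$ is coupled to $\alpha$ through
\begin{equation}\label{eff}
\G(s^l\alpha z^{\varepsilon})\,\G(sz/\alpha)\,\G(pq\,s^{l-1}\alpha z^{-\varepsilon}),\qquad \varepsilon=(-1)^l.
\end{equation}
This follows by induction on $l$, since a variable frozen at $z_0$ contributes the factor $\G\bigl(s(z_0z)^\pm\bigr)/\G\bigl((z/z_0)^\pm\bigr)$. Only the first factor of \eqref{eff} has a pole that can still cross a flat cycle, and it does so at $|\alpha|=s^{-l}$. Now $s^{1-k}<\rho<s^{-k}$. After the same operation with $\alpha'$, the integral is therefore a sum of flat integrals $S_{l,l'}$, $0\le l,l'\le k$, with two frozen strings of lengths $l$ and $l'$.

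In the limit the coefficients $s^l\alpha$ have moduli $s^l\rho\ne1$, so no pole lies on a flat cycle. A singularity can only come from the factors that contain frozen variables alone. Those independent of $w$ and of the generic parameters tend to $\G(t^i)$ with $1-k\le i\le k$, which is finite and nonzero for $i\ne0$. Apart from the omitted polar factors, $i=0$ occurs only in $S_{k,k}$, in the single factor that joins the ends of the two strings. This factor is
\[
\G(s^{2k-1}\alpha\alpha')=\G(saa')^{-1}.
\]
So only $S_{k,k}$ survives in the limit.

\medskip\noindent\emph{The surviving term.}
The frozen variables and their inverses tend to
\[
\bZ=s\bY,\qquad \bY=(\rho\,t^iw^\pm)_{0\le i<k}.
\]
The product of \eqref{eff} for $\alpha$ and $\alpha'$ at $l=k$ tends to $\G(\sigma w^\pm z)$. The product of all $\tN+2k$ variables tends to $s^k\tilde B$, and $\pr{\bZ}=s^k$. Hence the remaining integral is the required $J_{\tN}$.

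To find the constant, use the equality of multisets
\begin{equation}\label{multi}
\bigl(s\W\bZ,\;s\W\bY,\;\rho w^\pm\bZ\bigr)=\bigl(\bZ\bY,\;t^{1-k},t^{2-k},\dots,t^k\bigr).
\end{equation}
To check it, replace each tuple by the sum of its entries and put $[k]=1+t+\dots+t^{k-1}$, $W=w+w^{-1}$. The left-hand side minus $\bZ\bY$ is
\[
s\rho^2[k]\Bigl(\tfrac12(t^k-1)W^2-\tfrac12(1+t^k)(W^2-2)+W^2\Bigr)=t^{1-k}(1+t^k)[k].
\]
Since $\prod_{i=1}^k\G(t^i)=1$, it follows from \eqref{multi} that the nonsingular factors involving only $\bZ$ and $w$ multiply to $\prod_{i=1}^{k-1}\G(t^{-i})$. This cancels the limit of $\prod_{i=1}^{k-1}\G(st^iaa')$ in the prefactor.

Put $\Pi(\bc)=\prod_{i=0}^{k-1}\G(t^i\bc w^\pm)$. The frozen variables and the other legs give
\begin{align*}
\G(s\ba^{-1}\bZ)&=\Pi(s\sigma\ba)^{-1},& \G(\sigma\by^\pm\bZ)&=\Pi(t\by^\pm)=1,\\
\G(s\bb^{-1}\bY)&=\Pi(t\sigma\bb)^{-1},& \G(\sigma{\by'}^\pm\bY)&=\Pi(s{\by'}^\pm)=\G(\sigma^2{\by'}^\pm w^\pm)^{-1}.
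\end{align*}
The remaining part of the prefactor that involves $a,a'$ tends to
\[
\Pi(s\sigma\ba)\,\Pi(t\sigma\bb)\,\G(\sigma^2{\by'}^\pm w^\pm)\,\G(\sigma\bb w^\pm).
\]
Only $\G(\sigma\bb w^\pm)$ is left, and this is the factor that the new entry $w$ contributes to the statement. Theorem \ref{thmA} is proved.\qed

\section{Specializations}\label{secSpec}

Symmetric tensors and orthogonal groups are obtained from the duplication formula
\begin{equation}\label{dup}
\G(\bo x)=\G(x^2),\qquad \bo=(\pm1,\pm\sqrt p,\pm\sqrt q,\pm\spq).
\end{equation}
In the absence of tensors such a passage from symplectic to orthogonal groups was made in \cite{DO}. The tuple $\bo$ consists of four pairs with product $\spq=s^{k+1}$.

\subsection{Unitary groups}
\Unitthm*

\begin{proof}
For $\delta=\delta'=-1$ this is Theorem \ref{thmA} with $m=m'=0$. Otherwise, by symmetry, assume $\delta'=1$. Define the subsets
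\[
S=\{j:\delta(\delta\delta')^j=1\},\qquad S'=\{j:\delta'(\delta\delta')^j=1\}
\]
of $\{0,\dots,k-1\}$. Both are invariant under $j\to k-1-j$. So the tuples
\[
\bg=(rs^j\bo)_{j\in S},\qquad \bg'=(rs^j\bo)_{j\in S'}
\]
consist of pairs with product $s^{2k+1}=\sigma^2$. Their entries have modulus less than $1$, so the integrals of Theorem \ref{thmA} are regular at these values. We have $m+m'=4k+2k(\delta+\delta')$ and $m-m'=2(\delta-\delta')$, which gives the stated conditions on $N+\tN$ and $F-F'$. By \eqref{dup}
\[
\G(\bg z)\,\G(\bg'/z)=\prod_{j\in S}\G(st^jz^2)\prod_{j\in S'}\G(st^jz^{-2}).
\]
For $j\ge1$ the factor with $j\in S$ cancels the factor with $k-j\in S'$. The factors with $j=0$ turn $J_N$ into $\mathcal J_N$, and likewise for $\tN$. Finally,
\[
\G(\bb\bg)\,\G(\ba\bg')=\prod_{j\in S}\prod_i\G(st^jb_i^2)\;\prod_{j\in S'}\prod_i\G(st^ja_i^2)
\]
supplies the diagonal entries of the symmetric squares in the prefactor.
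\end{proof}

\subsection{Orthogonal and symplectic groups}
\Realthm*

\begin{proof}
In Theorem \ref{thmC} the tuple $\bg=s^*\by^\pm$ can be any union of pairs with product $t^k$. We use it with real entries of modulus at most $1$. The values $\pm1$ are reached as limits from inside the unit circle. This is legitimate because each of them occurs at most once among the legs of each integral. Near $x_i=\pm1$ the contour of Lemma \ref{lemCycle} is the unit circle, and the double zero of $d\mu_n$ keeps the integrand bounded.

Put $n=\lfloor N/2\rfloor$, $\tn=\lfloor\tN/2\rfloor$ and
\[
S=\{0\le j<k:\epsilon(\epsilon\delta)^j=1\},\qquad \bg=(s^j\bo)_{j\in S}.
\]
The set $S$ is invariant under $j\to k-1-j$, so $\bg$ has the required form, and $\#\bg=4k+2(k+1)\epsilon+2(k-1)\delta$. In $\G(\bg x^\pm)=\prod_{j\in S}\G(t^jx^{\pm2})$ the factors with $j\ge2$ cancel under $j\to k+1-j$. Hence
\begin{equation}\label{gx}
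\G(\bg x^\pm)=\G(x^{\pm2})^{(1+\epsilon)/2}\,\G(tx^{\pm2})^{(1+\delta)/2},\qquad
\G(\bg\ba)=\prod_{j\in S}\prod_i\G(t^ja_i^2).
\end{equation}
We also have
\begin{equation}\label{SOmeas}
d\mu_{SO(2n)}=2\prod_i\G(x_i^{\pm2})\,d\mu_n,\qquad
d\mu_{SO(2n+1)}=\prod_i\frac{\G(x_i^{\pm2})}{\G(x_i^\pm)}\,d\mu_n .
\end{equation}
For odd $N$ the eigenvalue $1$ contributes to $\mathcal I_N$ the factor
\begin{equation}\label{zero}
\G(t\bx^\pm)\,\G(\ba)\,\G(t)^{(1+\delta)/2}.
\end{equation}
In each case below the conditions of Theorem \ref{thmC} on the ranks and on $\pr{\ba}$ become those of the statement.

\emph{Case 1: $F$ is even.} Then $N\equiv\tN\pmod2$. For even $N$ the statement follows at once from Theorem \ref{thmC}, \eqref{gx} and \eqref{SOmeas}. This covers the symplectic groups. For odd $N$ remove the pair $(1,t^k)$ from $\bg$. This multiplies both integrands by $\G(t\bx^\pm)/\G(\bx^\pm)$ and the prefactor by $\G(t/\ba)/\G(\ba)$, in agreement with \eqref{SOmeas} and \eqref{zero}.

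\emph{Case 2: $F$ is odd and $k$ is even.} Here $\epsilon=\delta=1$ and again $N\equiv\tN\pmod2$. Take $\bg$ as in Case 1, remove from it the entries $s,st,\dots,st^{k-1}$, and append to $\ba$ the entry $s=t/s$. The integrands remain those of Case 1, since $\prod_{i=0}^{k-1}\G(st^ix^\pm)=\G(sx^\pm)$. The prefactor loses and regains $\prod_{i=0}^{k-1}\G(st^i\ba)$. It also acquires the factor $\G(ss^*\by^\pm)=1$.

\emph{Case 3: $F$ and $k$ are odd.} Here $\epsilon=1$, and $N,\tN$ have opposite parities. By \eqref{refl} the statement is symmetric in its two sides, so let $N$ be even. Remove from $\bg$ the entries $1,t,\dots,t^k$, call the rest $\bg_0$, and append to $\ba$ the entry $1$, whose dual is $t$. Since $\prod_{i=0}^k\G(t^ix^\pm)=\G(x^\pm)$, the integrals of Theorem \ref{thmC} satisfy
\[
\mathcal I_N(\ba)=2I_n,\qquad \mathcal I_{\tN}(t/\ba)=\G(t/\ba)\,\G(t)^{(1+\delta)/2}\,I_{\tn}.
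\]
The prefactor of Theorem \ref{thmC} is the stated one multiplied by $\G(\bg_0)/\G(t^k\ba)=\G(\bg_0)\,\G(t/\ba)$. By \eqref{refl} and \eqref{res}
\[
\G(\bg_0)=\lim_{a\to1}\frac{\prod_{j\in S}\G(t^ja^2)}{\prod_{i=0}^k\G(t^ia)}=\frac12\,\G(t)^{(1+\delta)/2},
\]
which completes the proof.
\end{proof}

\section*{Appendix}
\appendix

\section{The elliptic gamma function}\label{AppA}

The function
\begin{equation}
\G(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}
\end{equation}
is meromorphic in $\mathbb C^*$. Its poles $p^{-i}q^{-j}$ lie on the ray $[1,\infty)$. The product formula gives the duplication formula \eqref{dup}, the reflection formula
\begin{equation}\label{refl}
\G(x)\,\G(pq/x)=1,\qquad \G(\pm\spq)=1,
\end{equation}
and the residue
\begin{equation}\label{res}
\lim_{x\to1}(1-x)\,\G(x)=\kappa^{-1}.
\end{equation}
The function $1/\G(x^\pm)$ is holomorphic in $\mathbb C^*$ and has a double zero at $x=1$. In particular, the measures $d\mu_G$ have no poles.

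\section{Integration cycles}\label{AppB}

Each integrand in the paper is a holomorphic form on a complex torus, or on a hypersurface $\pr{\bz}=D$ in it, times a finite list of factors $\G(c_e\bx^{w_e})$. A \emph{cycle} is a smooth graph $\log|\bx|=\Phi(\arg\bx)$ in this space. It is \emph{admissible} if no monomial $c_e\bx^{w_e}$ takes a value in $[1,\infty)$ on it. The integral is \emph{regular} if an admissible cycle exists. Two mutually inverse factors can always be deleted from a regular list.

\begin{lemma}\label{lemCont}
\textup{(i)} A regular integral does not depend on the admissible cycle. It is holomorphic in $c_e$ and $D$ on the open set of regular values.

\textup{(ii)} At fixed phases this set is convex in $\log|c_e|,\log|D|$, and it contains the region $|c_e|<1$, $|D|=1$.

\textup{(iii)} Each of the identities \eqref{RC}, \eqref{RA}, \eqref{vdB} may be applied to a node of a multiple integral, provided the integrals before and after the transformation are regular and the constant factors are finite.
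\end{lemma}

\begin{proof}
Fix all phases. Admissibility then means that $\log|c_e|+w_e\cdot\Phi<0$ at each point where $c_e\bx^{w_e}$ is positive. These inequalities are linear in $(\log|c_e|,\Phi)$. This gives convexity, and shows that two admissible cycles are homotopic through admissible ones. By compactness a cycle stays admissible under small changes of $c_e$. A small change of $D$ is absorbed by rescaling $\bz$. In the region named in (ii) the unit torus is admissible.

For (iii), regard the coefficients of the factors as independent parameters, subject only to the hypotheses of the identity being applied. Keep their phases and move their moduli to a point where the identity holds on unit tori, $|B|=|D|=1$, and all other coefficients have modulus less than $1$. For \eqref{RC} and \eqref{RA} such a point is obtained by giving all parameters of the node the same modulus. For \eqref{vdB} take $|y_i|=1$ and equal $|b_i|$. Near this point the claim is Fubini's theorem. By (ii) both sides are regular along the segment joining it to the given point, so the equality continues along the segment.
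\end{proof}

Now consider an integral with nodes, legs and links, in which all nodes are symplectic except possibly one with the measure $d\nu_M$ on $\pr{\bz}=D$. For nodes $v,v'$ let $\tau(v,v')$ be the largest product of links along a path between them, with $\tau(v,v)=1$. Adding very small links, we may assume that all nodes are connected.

\begin{lemma}\label{lemCycle}
Assume that
\begin{itemize}
\item[\textup{(a)}] $aa'\tau(v,v')\notin[1,\infty)$ for all legs $a$ at $v$ and $a'$ at $v'$, equal or not;
\item[\textup{(b)}] if there is a unitary node, then no product of $D$ and at most $M$ legs or their inverses, with repetitions, is real.
\end{itemize}
Then there is an admissible cycle of the form $\log|x_i|=\phi_v(\arg x_i)$ for $x_i$ in the node $v$. The functions $\phi_v$ are odd, vanish near $0$ and $\pi$, are constant near the phases of the legs, and depend smoothly on the phases of the unitary variables.

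An identity between integrals over some of the symplectic nodes may be used under the remaining integrals whenever the union of the two lists of factors satisfies \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Increase the links slightly, keeping (a), and put $\ell(v,v')=-\log\tau(v,v')$. For odd functions $\phi_v$ the cycle is admissible if
\begin{equation}\label{phi}
\phi_v(\arg a)>\log|a|\quad\text{for each leg $a$ at $v$},\qquad |\phi_v-\phi_{v'}|\le\ell(v,v').
\end{equation}
For an angle $\theta$ let $\psi_v(\theta)$ be the maximum of $\log|a|-\ell(v,v')$ over all nodes $v'$ and all legs $a$ at $v'$ with $\arg a=\theta$. Put $\psi_v(\theta)=-\infty$ if there is no such leg. By (a), $\psi_v(\theta)+\psi_v(-\theta)<0$.

If both terms are finite, set $\phi_v(\theta)=\frac12\bigl(\psi_v(\theta)-\psi_v(-\theta)\bigr)$. If only $\psi_v(\theta)$ is finite, let $\phi_v(\theta)=-\phi_v(-\theta)$ be a large constant independent of $v$. Extend these finitely many values to the circle by bump functions with disjoint supports, the same for all $v$. Then \eqref{phi} holds.

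For a unitary node we must also arrange that $\sum_i\phi_v(\arg z_i)=\log|D|$. Fix the phases of $\bz$. By (b) there is an angle $\theta$, different from $0$, $\pi$ and all $\pm\arg a$, such that $\theta$ and $-\theta$ occur among these phases with different multiplicities. Add to all $\phi_v$ the same odd function supported near $\pm\theta$. This preserves \eqref{phi}, and a suitable multiple of the function solves the equation near the given phases. All conditions are convex, so a partition of unity gives a global solution.

For fixed unitary variables this cycle is a product of curves. So any group of symplectic nodes can be integrated first, and the inner cycle is admissible. This gives the last statement.
\end{proof}

\section{Van de Bult's identity}\label{AppC}

The following is a special case of a theorem of F.~van de Bult \cite{vdB}. For completeness we include a derivation from \eqref{RC}. Here $t\in(pq,1)$ is arbitrary and $I_n$ is the integral \eqref{In}.

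\begin{prop}
Let $\#\bb=4$, $\#\by=n+\tn$, $|n-\tn|\le1$ and $\pr{\bb}=t^{2+\tn-n}$. Then
\begin{equation}\label{vdB}
I_n(\bb;\by)=c_{n-\tn}(\bb)\,\G(s^*\bb\by^\pm)\,I_{\tn}(t/\bb;\by),
\end{equation}
where $c_0=1$, $c_1=\G(\W\bb)$ and $c_{-1}=\G(t^{-1}\W\bb)^{-1}$.
\end{prop}

\begin{proof}
Use induction on $m=n+\tn$, the case $m=0$ being trivial. The statement is symmetric, so let $n\ge\tn$. Split $\bb=(\bb_1,\bb_2)$ with $\#\bb_1=j\in\{1,3\}$, and put
\[
n'=n+\frac{j-3}2,\qquad u=\frac{pq\,t^{(j+1)/2-n}}{\pr{\bb_1}},\qquad \bb'=(\bb_1/s,\;s\bb_2).
\]
By \eqref{RC}
\[
\G\bigl(t^{-1}\W(\bb_1,u)\bigr)\,\eta(\bx)\,\G\bigl((\bb_1,u)\bx^\pm\bigr)
=\int d\mu_{n'}(\bx')\,K(\bx,\bx')\,\G\bigl(s^{-1}(\bb_1,u){\bx'}^\pm\bigr).
\]
Insert this into $I_n$ and apply \eqref{RC} to the integral over $\bx$. The result is
\begin{multline}\label{vdBstep}
I_n(\bb;\by)=\frac{\G\bigl(\W(\bb_2,pq/u)\bigr)}{\G\bigl(t^{-1}\W(\bb_1,u)\bigr)}\,
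\frac{\G\bigl(s^*(\bb_2,pq/u)\by^\pm\bigr)}{\eta(\by)}\\
\times\int d\mu_{m-1}(\bw)\,K(\bw,\by)\,\G\Bigl(\Bigl(\frac{\spq}{\bb_2},\frac u{\spq}\Bigr)\bw^\pm\Bigr)\,I_{n'}(\bb';\bw).
\end{multline}
Use \eqref{vdBstep} for $I_n(\bb;\by)$ with $\bb_1=b_1$, and for $I_{\tn}(t/\bb;\by)$ with the splitting $(t/\bb_2,\,t/b_1)$. The value of $u$ is the same in both cases. The inner integrals are $I_{n-1}(\bb';\bw)$ and $I_{\tn}(t/\bb';\bw)$. By the induction hypothesis the two integrals over $\bw$ differ by the factor $c_{n-1-\tn}(\bb')$. This gives \eqref{vdB} with the constant
\[
\G(\W\bb_2)\,\G(t\W\bb_2^{-1})\,c_{n-1-\tn}(\bb')=c_{n-\tn}(\bb).
\]
The last equality holds because $t\W\bb_2^{-1}=t^{n-\tn-1}b_1\bb_2$.

It remains to check regularity. Take generic parameters and $t$ close to $1$. The legs $cb_1$ and $c'/b_1$, including those with $u$, have $c\le s^{-1}$ and $c'\le t$. The legs $cb_i$ and $c'/b_i$, $i>1$, have $c\le1$ and $c'\le s$. So Lemma \ref{lemCycle} applies at each step. The identity extends to all $t\in(pq,1)$ by Lemma \ref{lemCont}(i), (ii).
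\end{proof}

\end{document}
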